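\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Automatic sets closed under multiplication]{On automatic sets closed under multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multiplicative semigroup containing infinitely many pairwise coprime integers is $k$-automatic if and only if it is eventually periodic up to powers of $k$. The main step is a rigidity theorem for automatic sets which are closed under multiplication by a single integer. Without the coprimality assumption, it is undecidable whether an automatic set is a semigroup.
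\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set of integers is $k$-automatic if a finite automaton can decide membership in it from the digits in base $k$. Every additive semigroup of positive integers is eventually periodic, and so is automatic in all bases. Multiplicative semigroups are far more varied, and we ask which of them are automatic.

The corresponding question for multiplicative \emph{functions} is well understood. A conjecture of Bell, Bruin and Coons \cite{BBC} was proved by Klurman and Kurlberg \cite{KK} and by Konieczny \cite{Kon}, and a full classification was given by Konieczny, Lema\'nczyk and M\"ullner \cite{KLM}. There are extensions to asymptotically automatic sequences \cite{Kon2} and to Mahler series \cite{BS}. These results do not cover semigroups, since membership of a product in a semigroup is not determined by membership of its factors. We recall the problem for semigroups from talks of Konieczny on joint work with Klurman, where a description up to sets of density zero was announced for semigroups with infinitely many pairwise coprime elements. We know of no written account of that work, and we do not use it.

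We obtain an exact description. For $n \in \NN$ let $\nu(n)$ be the largest $j$ with $k^j \mid n$. The \emph{layers} of a set $X \subset \NN$ are the sets
\[
 X^{(j)} = \{ n \in \NN : k \nmid n,\ k^j n \in X\}, \qquad j \geq 0.
\]
By analogy with the mock characters of \cite{AG}, we call $X$ \emph{mock periodic} if each layer is eventually periodic and the sequence $j \mapsto X^{(j)}$ is eventually periodic. Mock periodic sets are $k$-automatic.

\begin{alphatheorem}\label{thm:A}
Let $E \subset \NN$ be a $k$-automatic set which contains infinitely many pairwise coprime integers and is closed under products of coprime elements. Then $E$ is mock periodic. So is every $k$-automatic set $X \subset \NN$ such that $ex \in X$ for all coprime $e \in E$ and $x \in X$.
\end{alphatheorem}

The proof rests on the following result, in which a single multiplier suffices.

\begin{alphatheorem}\label{thm:B}
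Let $X \subset \NN$ be $k$-automatic and suppose that $qX \subset X$, where $q \geq 2$ is multiplicatively independent of $k$. Then there are $m,P \in \NN$ such that for each $x \in X$ the whole residue class of $q^m x$ modulo $Pk^{\nu(x)}$ lies in $X$. Moreover, $q^m X \subset T \subset X$ for a mock periodic set $T$.
\end{alphatheorem}

Theorem \ref{thm:B} applies to every automatic semigroup which does not consist of powers of one integer. In particular, all such semigroups contain infinite arithmetic progressions. They need not be mock periodic: $2A \cup 4\NN$ is an automatic semigroup for every automatic set $A \subset \NN$. In fact, dropping the coprimality assumption makes the problem undecidable.

\begin{alphatheorem}\label{thm:C}
Fix $k \geq 2$. It is decidable whether a given $k$-automatic set is a multiplicative semigroup containing infinitely many pairwise coprime integers. It is undecidable whether a given $k$-automatic set is a multiplicative semigroup.
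\end{alphatheorem}

We prove Theorem \ref{thm:B} in Section \ref{sec:single}. Section \ref{sec:sparse} deals with sets of density zero, and Section \ref{sec:dense} completes the proof of Theorem \ref{thm:A}. These two sections adapt three devices from \cite{Kon}: Hilbert cubes, growth of rank under products, and exchange of equivalent blocks of digits. Theorem \ref{thm:C} is proved in Section \ref{sec:decide}, using a result of Endrullis, Shallit and Smith \cite{ESS}.

\begin{remark}
Let $f$ be an automatic multiplicative function which is nonzero on powers of infinitely many primes. Some value $c \neq 0$ is taken at infinitely many pairwise coprime integers, and $c$ is a root of unity because $f$ has finite range. Theorem \ref{thm:A} with $E = f^{-1}(1)$ then shows that all level sets of $f$ are mock periodic. This special case is known from \cite{KLM}.
\end{remark}

\subsection{Basics and notation}

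We write $\NN = \{1,2,\dots\}$ and $\NN_0 = \NN \cup \{0\}$, and we fix the base $k \geq 2$. Words are over the alphabet $\{0,\dots,k-1\}$. The word $w$ has length $|w|$ and value $[w]$, and $(n)_k$ is the expansion of $n$. A word \emph{contains} another if it has it as a block of consecutive digits. Residue classes are taken inside $\NN_0$, and a set is \emph{constant} on a class if it contains the class or is disjoint from it.

For $X \subset \NN_0$, integers $0 \leq r < M$ and a word $w$, put
\[
 X[M,r] = \{ n \in \NN_0 : Mn + r \in X\}, \qquad X/w = X\big[k^{|w|},[w]\big].
\]
Thus $X/(uw) = (X/w)/u$. The \emph{kernel} $\cK(X)$ is the family of all sets $X/w$, and $X$ is $k$-automatic (\emph{automatic} for short) if and only if $\cK(X)$ is finite. Automatic sets are closed under Boolean operations and under images and preimages by maps $n \mapsto Mn+r$; see \cite{AS}. The layers $X^{(j)} = (X/0^j) \setminus k\NN_0$ of an automatic set are automatic and form an eventually periodic sequence. Hence an automatic set is mock periodic as soon as each layer is eventually periodic.

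Every automatic set $X$ has a logarithmic density $\delta(X)$ \cite{Cob72}. We call a set \emph{null} if it has logarithmic density zero, and ``almost all'' means all outside a null set. The \emph{density of $X$ in the class} $r \bmod M$ is $\delta(X[M,r])$. The mean of these densities over $r$ is $\delta(X)$.

We use two classical theorems. In both, $q \geq 2$ is multiplicatively independent of $k$.
\begin{itemize}
\item (Cobham \cite{Cob69}.) A set which is both $k$-automatic and $q$-automatic is eventually periodic.
\item (Furstenberg \cite{Fur}.) A closed proper subset of $\RR/\ZZ$ which is mapped into itself by multiplication by $k$ and by $q$ is finite.
\end{itemize}

An automatic set $Y$ is \emph{recurrent} if $Y \in \cK(Z)$ for all $Z \in \cK(Y)$. In that case all members of $\cK(Y)$ are recurrent. A \emph{loop} at $Y$ is a word $w$ with $Y/w = Y$. If $Y$ is recurrent then every word is a suffix of a loop at $Y$.

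\begin{lemma}\label{lem:omega}
For each automatic set $X$ there is a word $\omega$, beginning with $1$, such that $X/w$ is recurrent whenever $w$ contains $\omega$. If $X$ is null then $X/w = \emptyset$ for all such $w$. In particular, $X$ then misses a residue class modulo a power of $k$, and no element of $X$ has $\omega$ in its expansion.
\end{lemma}
\begin{proof}
Each kernel has a recurrent member, namely any member whose own kernel is smallest. Let $\cK(X) = \{Y_1,\dots,Y_s\}$ and choose words $w_1,\dots,w_s$ in turn so that $Y_i/(w_i \cdots w_1)$ is recurrent. Then $\omega = 1w_s \cdots w_1$ has the first property.

Members of the kernel of a null set are null, so it remains to see that a nonempty recurrent set $Y$ is not null. No member of $\cK(Y)$ is empty, so for some $B$ each of them has an element below $k^B$. Thus, for every $j$, the set $Y \cap [0,k^{j+B})$ meets all $k^j$ classes modulo $k^j$. Hence $Y$ has positive lower density.
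\end{proof}

We also need the following fact about Hilbert cubes, as in \cite[Section 2]{Kon}.

\begin{lemma}\label{lem:cube}
If $s_1,\dots,s_M$ are integers coprime to $M$ then their subset sums cover all residues modulo $M$.
\end{lemma}
\begin{proof}
No nonempty proper subset of $\ZZ/M\ZZ$ is invariant under adding a unit. So each new summand enlarges the set of subset sums until it is everything.
\end{proof}

\section{A single multiplier}\label{sec:single}

In this section $X \subset \NN$ is automatic, $q \geq 2$ is multiplicatively independent of $k$, and we assume that
\begin{equation}\label{eq:dagger}\tag{$\dagger$}
 qx \in X \text{ for almost all } x \in X.
\end{equation}
We write $D$ for the integer given by Lemma \ref{lem:loops} below. It is coprime to $k$ and does not depend on $q$.

\begin{proposition}\label{prop:local}
There are $m,L \in \NN$ with the following property. For each $x \in \NN$ there is $0 \leq i \leq m$ such that $X$ is constant on the class of $q^i x$ modulo $Dk^{\nu(x)+L}$.
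\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B} assuming Proposition \ref{prop:local}]
Put $P = q^m D k^L$. If $x \in X$ then $q^i x \in X$, so the class in the proposition lies in $X$. Multiplying it by $q^{m-i}$, we see that $X$ contains the class of $q^m x$ modulo $q^{m-i}Dk^{\nu(x)+L}$. This modulus divides $Pk^{\nu(x)}$.

Let $T$ be the set whose $j$-th layer is the union of the classes modulo $P$ contained in $X^{(j)}$. Then $T$ is mock periodic and $T \subset X$. Since $k \mid P$ and $\nu(q^m x) \geq \nu(x)$, we also have $q^m X \subset T$.
\end{proof}

\begin{corollary}
Let $f \colon \NN \to \CC$ be $k$-automatic and suppose that $f(qn) = cf(n)$ for all $n$, where $c \neq 0$. Then there is $P$ such that $f(n)$ depends only on $\nu(n)$ and on $n/k^{\nu(n)}$ modulo $P$.
\end{corollary}
\begin{proof}
Unless $f = 0$, the number $c$ is a root of unity. Replacing $q$ by a power, we may assume $c = 1$. Now apply Theorem \ref{thm:B} to each level set and use $f(n) = f(q^m n)$.
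\end{proof}

\subsection{Loops and residue classes}

For a word $w$ let $\lambda_w(n) = k^{|w|}n + [w]$. Then $\lambda_{uw} = \lambda_w \circ \lambda_u$. If $w$ is a loop at $Y$ then $n \in Y$ if and only if $\lambda_w(n) \in Y$.

\begin{lemma}\label{lem:loops}
There is $D \in \NN$, coprime to $k$, with the following property. Let $Y \in \cK(X)$ be recurrent, let $C$ be a class modulo $D$, let $e \in C$, and let $C' \subset C$ be any residue class. Then there are arbitrarily long loops $w$ at $Y$ with $\lambda_w(e) \in C'$. In particular, if $Y$ is constant on $C'$ then it is constant on $C$.
\end{lemma}
\begin{proof}
For each recurrent $Y \in \cK(X)$ choose loops $a$ and $b$ ending in $0$ and $1$ respectively, and put $\eta_Y = [ab]-[ba] \neq 0$. Let $D$ be the largest divisor of $\prod_Y \eta_Y$ which is coprime to $k$.

Let $C'$ be the class of $r$ modulo $M_1M_2$, where $M_2$ is coprime to $k$ and $M_1 \mid k^j$; here $j$ can be as large as we wish. Modulo $M_2$, the maps $\lambda_w$ coming from loops at $Y$ form a monoid of permutations of a finite set, and hence a group. It contains $\lambda_{ab} \circ \lambda_{ba}^{-1}$, which is translation by $\eta_Y$, and therefore it contains all translations by multiples of $D$. So there is a loop $u$ with $\lambda_u(e) \equiv r \pmod{M_2}$.

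Choose a loop $y$ with $|y| \geq j$ and $[y] \equiv r \pmod{k^j}$. Replacing $y$ by a power, we may assume that $\lambda_y$ is the identity modulo $M_2$. Then $w = uy$ is as required.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $Y \in \cK(X)$ be recurrent and let $C$ be a class modulo $D$. Then $Y$ has the same density in all residue classes contained in $C$.
\end{lemma}
\begin{proof}
By averaging, it is enough to treat moduli $k^jM$, where $D \mid M$ and $M$ is coprime to $k$. Consider the directed graph on $\cK(Y) \times \ZZ/M\ZZ$ with an edge
\[
 (Z,r) \longrightarrow \big(Z/d,\ k^{-1}(r-d)\big)
\]
for each digit $d$. Every edge lies on a cycle: extend $d$ on the left to a loop at $Z$, and repeat this loop until it acts trivially modulo $M$.

Let $g(Z,r)$ be the density of $Z$ in the class $r \bmod M$. Splitting the class according to the last digit shows that $g(Z,r)$ is the mean of $g$ over the ends of the $k$ outgoing edges. By the maximum principle, $g$ is constant on each strongly connected component, and hence along every path.

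The density of $Y$ in the class $r \bmod k^jM$ is the value of $g$ at the end of a path from $(Y,r)$, so it equals $g(Y,r)$. A loop $w$ at $Y$ gives a path from $(Y,\lambda_w(r))$ to $(Y,r)$. By Lemma \ref{lem:loops}, $g(Y,r)$ is therefore the same for all $r \in C$, and by averaging it equals the density of $Y$ in $C$.
\end{proof}

\subsection{Passing to a second base}

The next lemma is the key step. It turns one affine inclusion into automaticity in a second base.

\begin{lemma}\label{lem:core}
Let $Y \in \cK(X)$ be recurrent and let $C$ be a class modulo $D$. Let $\varphi(n) = Qn+d$, where $Q \geq 2$ is multiplicatively independent of $k$ and $0 \leq d < Q$. Suppose that $\varphi(C) \subset C$ and that $\varphi(n) \in Y$ for almost all $n \in Y$. Then $Y$ is constant on $C$.
\end{lemma}
\begin{proof}
Fix $i \geq 0$. We have $\varphi^i(n) = Q^i n + d_i$ with $0 \leq d_i < Q^i$, so $\varphi^i$ maps residue classes onto residue classes. The automatic set $Y' = \{ n \in \NN_0: \varphi^i(n) \in Y\}$ contains almost all of $Y$. Its density in $C$ is the density of $Y$ in $\varphi^i(C)$, and by Lemma \ref{lem:equi} this is the density of $Y$ in $C$. Hence $(Y \triangle Y') \cap C$ is null. By Lemma \ref{lem:omega}, and since $D$ is coprime to $k$, there is a class $C' \subset C$ with modulus of the form $Dk^j$ on which $Y$ and $Y'$ agree.

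Let $e \in C$ with $e < DQ^i$. Lemma \ref{lem:loops} gives a loop $w$ at $Y$, of length $l \geq j$, such that $\lambda_w(e) = \varphi^i(r)$ for some $r \in C'$. Since $\lambda_w(e) < DQ^ik^l$, we have $r < Dk^l$. For all $n \geq 0$,
\[
 \lambda_w(DQ^i n + e) = \varphi^i(Dk^l n + r) \quad\text{and}\quad Dk^l n + r \in C'.
\]
It follows that
\begin{equation}\label{eq:kernels}
 Y[DQ^i,e] = Y[Dk^l,r].
\end{equation}

The set on the right has the form $Z[D,r']$ with $Z \in \cK(Y)$, so there are finitely many possibilities for it. Let $c$ be the least element of $C$. As $i$ and $e$ vary, the set on the left of \eqref{eq:kernels} runs through the kernel of $Y[D,c]$ in base $Q$. Thus $Y[D,c]$ is $Q$-automatic as well as $k$-automatic, and by Cobham's theorem it is eventually periodic. So $Y$ is constant on some residue class contained in $C$, and Lemma \ref{lem:loops} finishes the proof.
\end{proof}

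To apply this uniformly in $x$, we need recurrent sets to appear soon along every orbit.

\begin{lemma}\label{lem:furstenberg}
For each nonempty word $\omega$ and each $N \in \NN$ there are $m,L \in \NN$ with the following property. For every $x \in \NN$ there are at least $N$ exponents $0 \leq i \leq m$ such that $\omega$ occurs among the last $\nu(x)+L$ digits of $q^i x$, padded with leading zeros if necessary.
\end{lemma}
\begin{proof}
We may assume that $k \nmid x$. Let $\ZZ_k = \varprojlim \ZZ/k^j\ZZ$. The set $\ZZ_k \setminus k\ZZ_k$ is compact, so it suffices to show that for each nonzero $z \in \ZZ_k$ the expansion of $q^i z$ contains $\omega$ for infinitely many $i$. As $\ZZ_k$ is torsion-free, it is enough to find one such $i \geq 0$ for each nonzero $z$.

Let $I \subset \RR/\ZZ$ be the open interval from $[\omega]/k^{|\omega|}$ to $([\omega]+1)/k^{|\omega|}$. By Furstenberg's theorem, only finitely many $\theta \in \RR/\ZZ$ satisfy $q^ik^l\theta \notin I$ for all $i,l \geq 0$. The points $\theta_j = (z \bmod k^j)/k^j$ satisfy $\theta_0 = 0$ and $k\theta_{j+1} = \theta_j$, and they are nonzero for large $j$. So infinitely many of them are distinct. Hence $q^i\theta_j \in I$ for some $i$ and $j$. This means that $j > |\omega|$ and that the last $j$ digits of $q^i z$ begin with $\omega$.
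\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Apply Lemma \ref{lem:furstenberg} with $N = D\,\#\cK(X)+1$ and with the word $\omega$ from Lemma \ref{lem:omega}. Given $x$, put $j = \nu(x)+L$ and write
\[
 q^i x = k^j n_i + r_i, \qquad 0 \leq r_i < k^j, \qquad Y_i = X[k^j,r_i].
\]
The set $Y_i$ is recurrent for at least $N$ exponents $i \leq m$. Two of these, $i < i'$, satisfy $Y_i = Y_{i'}$ and $n_i \equiv n_{i'} \pmod D$.

Put $Q = q^{i'-i}$ and write $Qr_i = k^j d + r_{i'}$, so that $0 \leq d < Q$. With $\varphi(n) = Qn+d$ we have
\[
 Q(k^j n + r_i) = k^j \varphi(n) + r_{i'}.
\]
By \eqref{eq:dagger}, iterated, $\varphi(n) \in Y_i$ for almost all $n \in Y_i$. Also $\varphi(n_i) = n_{i'}$, so $\varphi$ maps the class of $n_i$ modulo $D$ into itself. By Lemma \ref{lem:core}, $Y_i$ is constant on this class. That is, $X$ is constant on the class of $q^i x$ modulo $Dk^j$.
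\end{proof}

\section{Sparse sets}\label{sec:sparse}

Null sets enter the proof of Theorem \ref{thm:A} in two ways: we must show that $E$ is not null, and later we must remove a null set of exceptions. We begin with the first task.

\begin{proposition}\label{prop:not-null}
A set $E$ satisfying the hypotheses of Theorem \ref{thm:A} is not null.
\end{proposition}

\subsection{Thin sets}

\begin{definition}
A set $F \subset \NN$ is \emph{thin} if there are $\Lambda,R \in \NN$ such that for each $n \in F$ the number $\Lambda n$ is a sum of at most $R$ terms $\pm k^j$ with $j \geq 0$.
\end{definition}

Subsets and finite unions of thin sets are thin. The next lemma is a variant of the dichotomy for arid sets of Byszewski and Konieczny \cite{BK}.

\begin{lemma}\label{lem:dichotomy}
For each automatic set $F \subset \NN$ there are $\Delta \in \NN$ and a thin set $F_0$ with the following property. If $n \in F \setminus F_0$ then we can write $(n)_k = uw$ with $w$ nonempty, and find distinct words $a,b$ of equal length, so that $[a]-[b]$ divides $\Delta$ and
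\begin{equation}\label{eq:branch}
 [uzw] \in F \quad \text{for all } z \in \{a,b\}^*.
\end{equation}
\end{lemma}
\begin{proof}
Call $Y \in \cK(F)$ \emph{branching} if it has two distinct loops $a,b$ of equal length. Choose such a pair for each branching $Y$, and let $\Delta$ be the product of the numbers $|[a]-[b]|$. Let $F_0$ consist of those $n \in F$ for which $F/w$ is not branching for any nonempty suffix $w$ of $(n)_k$. We only have to check that $F_0$ is thin.

Let $s = \#\cK(F)$. If $Y$ is not branching then any two loops at $Y$ commute, so they are all powers of one word, of length at most $s$. Read the expansion of $n \in F_0$ from the right. After the first digit, alternately skip to the last visit to the current member of $\cK(F)$ and read one more digit. This cuts $(n)_k$ into at most $s$ digits and at most $s$ words $v^l$ with $1 \leq |v| \leq s$. Since $[v^l] = [v](k^{l|v|}-1)/(k^{|v|}-1)$, we can take $\Lambda = k^{s!}-1$.
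\end{proof}

We shall twice use the following observation. If the word $y$ begins with a nonzero digit and $\log_k n$ lies modulo $1$ in the open interval $(\log_k [y], \log_k([y]+1))$, then $(n)_k$ begins with $y$.

\begin{proof}[Proof of Proposition \ref{prop:not-null}]
Apply Lemma \ref{lem:dichotomy} to $E$, obtaining $\Delta$ and a thin set $E_0$ with constants $\Lambda,R$. We first show that some element of $E \setminus E_0$ is coprime to $k\Delta$. This is a form of the rank argument in \cite[Section 2]{Kon}.

Suppose there is no such element. Take pairwise coprime $e_1 < e_2 < \cdots$ in $E$, all coprime to $k\Delta$. Then these numbers, and all products of distinct ones, lie in $E_0$. Passing to a subsequence and merging terms whose exponents stay at bounded distance, we get
\[
 \Lambda e_s = \sum_{i=1}^{\rho} c_i k^{j_i(s)},
\]
where the $c_i$ are fixed nonzero integers and $j_{i+1}(s) - j_i(s) \to \infty$. Since $e_s$ is coprime to $k$, the exponent $j_1(s)$ is bounded. As $e_s \to \infty$, we have $\rho \geq 2$.

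Fix $t$ with $2^t > R$, and let $G$ be a large integer. Choose $s_1 < \dots < s_t$, each large enough in terms of $G$ and the previous ones. Then $\Lambda^t e_{s_1} \cdots e_{s_t}$ expands into $\rho^t$ terms $ck^j$, whose exponents are more than $2G$ apart and whose coefficients are nonzero and bounded independently of $G$. The same number is also a sum of at most $R$ terms $\pm \Lambda^{t-1}k^j$. Subtracting the two expressions gives a vanishing sum. Because $\rho^t > R$, one of its terms $ck^j$ has exponent more than $G$ away from all the others. The higher terms are multiples of $k^{j+G}$, and the lower ones add up to $O(k^{j-G})$. For large $G$ the sum cannot vanish, a contradiction.

So let $n \in E \setminus E_0$ be coprime to $k\Delta$. Take $u,w,a,b$ as in Lemma \ref{lem:dichotomy} and put $\eta = |[a]-[b]|$. We claim that for each $Q \in \NN$, every word in $\{a,b\}^*$ is a prefix of some $z \in \{a,b\}^*$ with $[uzw]$ coprime to $Q$. The number $[uzw]$ has the same last digit as $n$, so it is coprime to $k$. Modulo a prime $p \mid \eta$ with $p \nmid k$, the maps $\lambda_a$ and $\lambda_b$ are the same permutation. Hence $[uzw] \equiv n \not\equiv 0 \pmod p$ provided that the number of blocks in $z$ is divisible by $\eta!$. Fix a large such number of blocks. Switching one block between $a$ and $b$ changes $[uzw]$ by $\pm\eta k^j$ for some $j$. By Lemma \ref{lem:cube}, we can choose the last blocks so that $[uzw] \equiv 1$ modulo the largest divisor of $Q$ coprime to $k\eta$. This proves the claim.

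Now consider the closed set
\[
 \Theta = \bigcap_{Q \in \NN} \overline{\{ \log_k e \bmod 1 : e \in E,\ \gcd(e,Q)=1\}} \subset \RR/\ZZ.
\]
It is closed under addition: approximate one point using $e$ coprime to $Q$, and the other using $e'$ coprime to $Qe$. By the claim, $\Theta$ contains $\log_k \alpha$ for each nonzero real number $\alpha = 0.uz_1z_2\cdots$ with $z_i \in \{a,b\}$, so it is infinite. A nonempty closed subsemigroup of $\RR/\ZZ$ is a subgroup, and therefore $\Theta = \RR/\ZZ$. Thus every word occurs in the expansion of an element of $E$. By Lemma \ref{lem:omega}, $E$ is not null.
\end{proof}

\subsection{Factorisations}

The next two lemmas factor an element of a sparse set into integers lying outside it. In both, $M$ is a positive multiple of $k$.

\begin{lemma}\label{lem:factor-thick}
Let $F \subset \NN$ be automatic and not thin, and let $\omega$ be a word. Then $F$ contains a product $gh$ of coprime integers such that $g \equiv 1 \pmod M$ and both $(g)_k$ and $(h)_k$ contain $\omega$.
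\end{lemma}
\begin{proof}
Take $u,w,a,b$ satisfying \eqref{eq:branch}, put $\eta = |[a]-[b]|$, and fix a nonzero real number $\alpha = 0.uz_1z_2\cdots$ with $z_i \in \{a,b\}$. Let $U \subset \RR/\ZZ$ be the union of the intervals $(\log_k[y],\log_k([y]+1))$ over all words $y$ which begin with a nonzero digit and contain $\omega$. This set is open and dense. The logarithms of the terms of an infinite arithmetic progression are dense modulo $1$, so there is $g \equiv 1 \pmod{M\eta}$ with
\[
 \log_k g \in U \quad\text{and}\quad \log_k \alpha - \log_k g \in U.
\]
Let $z$ consist of $z_1 \cdots z_l$ followed by $g^2$ further blocks. By Lemma \ref{lem:cube}, these can be chosen so that $[uzw] \equiv g \pmod{g^2}$. Then $h = [uzw]/g$ is an integer coprime to $g$, and $\log_k h \in U$ if $l$ is large enough.
\end{proof}

\begin{lemma}\label{lem:factor-thin}
Let $H \subset \NN$ be thin, and let $F \subset \NN$ be an infinite automatic set containing no multiple of $k$. Then $F$ contains a product $gh$ of coprime integers such that $g \equiv 1 \pmod M$ and $g,h \notin H$.
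\end{lemma}
\begin{proof}
By the pumping lemma, $F$ contains all terms of a sequence $n_l = \alpha K^l + \beta$, $l \geq 0$. Here $K > 1$ is a power of $k$, $\alpha > 0$, and $(K-1)\alpha$ and $(K-1)\beta$ are integers. Also $\beta \neq 0$, since otherwise $k \mid n_1$. Hence each prime factor of $k$ divides $n_l$ to a bounded power. We make two observations.

First, for each large $l$ there are arbitrarily large $l'$ with
\begin{equation}\label{eq:return}
 n_{l'} \equiv n_l \pmod{Mn_l^2}.
\end{equation}
Indeed, $n_{l'} - n_l = \alpha K^l(K^{l'-l}-1)$. The factor $K^l$ takes care of the primes dividing $k$. For the other primes, let $l'-l$ be a multiple of the order of $K$ modulo the largest divisor of $(K-1)Mn_l^2$ coprime to $k$.

Second, let $\Lambda,R$ be the constants for $H$, and suppose that $d \in \NN$ has a divisor which is coprime to $k$ and larger than $\Lambda(K-1)\alpha$. Then $n_l/d \notin H$ for all large $l$. Otherwise $\Lambda\alpha/d = \lim_l \Lambda n_l/(dK^l)$ would be a limit of sums of at most $R$ terms $\pm k^j$ with $j \in \ZZ$. Pass to a subsequence along which each exponent is constant or tends to $\pm\infty$. The terms whose exponents tend to $+\infty$ have a bounded sum divisible by a high power of $k$, so this sum is eventually zero. Thus $\Lambda\alpha/d \in \ZZ[1/k]$, contrary to the choice of $d$.

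Now fix a large $l$. The second observation applies to $d = n_l$, so we can choose a large $l'$ satisfying \eqref{eq:return} with $g = n_{l'}/n_l \notin H$. Note that $g \equiv 1 \pmod{Mn_l}$. The second observation then applies to $d = g$, so we can choose $l''$ with $n_{l''} \equiv n_{l'} \pmod{Mn_{l'}^2}$ and $h = n_{l''}/g \notin H$. Finally, $h$ is the product of $n_l$ and $n_{l''}/n_{l'}$, and both of these integers are coprime to $g$.
\end{proof}

\section{Dense sets}\label{sec:dense}

In this section $E$ is as in Theorem \ref{thm:A}, and $X \subset \NN$ is an automatic set such that
\begin{equation}\label{eq:ddagger}\tag{$\ddagger$}
 ex \in X \text{ for all coprime } e \in E \text{ and } x \in X.
\end{equation}
In particular, we may take $X = E$. We first describe $X$ up to a null set.

\subsection{Periodicity almost everywhere}

\begin{proposition}\label{prop:zero-one}
There is a multiple $M$ of $k$ such that each layer of $X$ has density $0$ or $1$ in each class modulo $M$.
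\end{proposition}

To remove the coprimality condition from \eqref{eq:ddagger}, we use the exchange of blocks from \cite[Section 3]{Kon}.

\begin{lemma}\label{lem:swap}
There is $B$ such that \eqref{eq:dagger} holds for every $q \in E \setminus \{1\}$ with no prime factor $\leq B$.
\end{lemma}
\begin{proof}
Let $s = \#\cK(X)$ and $B = \max(k,s^{2s})$. Given $q$, choose $l$ with $k^l > qB$. For $0 \leq t \leq B$ let $u_t$ and $u_t'$ be the words of length $l$ with values $t$ and $qt$. Each word $u$ induces a map $Y \mapsto Y/u$ of $\cK(X)$. By the pigeonhole principle there are $t_1 \neq t_2$ such that $u_{t_1},u_{t_2}$ induce the same map and $u'_{t_1},u'_{t_2}$ induce the same map.

Suppose that we replace a block $u_{t_1}0^l$ in the expansion of $n$ by $u_{t_2}0^l$. The zeros absorb the carry from the right, so the only effect on $qn$ is to replace a block $u'_{t_1}$ by $u'_{t_2}$. Hence the replacement affects neither whether $n \in X$ nor whether $qn \in X$. It changes $n$ by $(t_2-t_1)k^j$ for some $j$, and this number is coprime to $q$.

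Almost all $n$ have $q$ disjoint copies of $u_{t_1}0^l$ in their expansion. By Lemma \ref{lem:cube}, replacing some of them gives an integer $n' \equiv 1 \pmod q$. If $n \in X$ then $n' \in X$, so $qn' \in X$ by \eqref{eq:ddagger}, and hence $qn \in X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero-one}]
Let $D$ be the integer attached to $X$ in Lemma \ref{lem:loops}. Since $E$ contains infinitely many pairwise coprime integers, we can pick $q$ as in Lemma \ref{lem:swap} which is coprime to $kD$. Take $L$ from Proposition \ref{prop:local} and put $M = Dk^L$. Fix $j \geq 0$ and let $\delta_r$ be the density of $X$ in the class of $r$ modulo $Mk^j$.

We claim that this density does not change when we restrict the class to multiples of $q$. Split the class into classes modulo $Dk^J$, with $J$ large. For a proportion of them tending to $1$ as $J \to \infty$, the last $J$ digits contain the word $\omega$ from Lemma \ref{lem:omega}. For each of these classes the claim follows from Lemma \ref{lem:equi}. Letting $J \to \infty$ proves it in general.

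The claim and \eqref{eq:dagger} give $\delta_r \leq \delta_{qr}$ for all $r$. As $q$ is a unit modulo $Mk^j$, it follows that $\delta_r = \delta_{qr}$. If $\nu(r) = j$ then Proposition \ref{prop:local} gives $i$ with $\delta_{q^ir} \in \{0,1\}$. Hence $\delta_r \in \{0,1\}$, which is the assertion for the layer $X^{(j)}$.
\end{proof}

\subsection{Removing the exceptions}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:zero-one} remains true when $M$ is replaced by a multiple, so we may use the same $M$ for $X$ and for $E$. The set $E \cap (1+M\NN_0)$ satisfies the hypotheses of Theorem \ref{thm:A}. Indeed, infinitely many pairwise coprime elements of $E$ lie in one reduced class modulo $M$, and we can multiply them in disjoint groups whose size is the order of that class. By Proposition \ref{prop:not-null} this set is not null. Hence, by Proposition \ref{prop:zero-one}, the set
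\[
 F' = (1+M\NN_0) \setminus E
\]
is null.

Fix $j \geq 0$ and let $T$ be the union of the classes modulo $M$ in which $X^{(j)}$ has density $1$. If $y \in X^{(j)}$ then almost all $g \equiv 1 \pmod{My}$ lie in $E$, and for these $gy \in X^{(j)}$. So $X^{(j)}$ has positive density in the class of $y$. This shows that $X^{(j)} \subset T$. It remains to prove that the null automatic set $F = T \setminus X^{(j)}$ is finite.

We claim that $F$ contains no product $gh$ with
\begin{equation}\label{eq:forbidden}
 \gcd(g,h) = 1, \qquad g \equiv 1 \pmod M, \qquad g,h \notin F \cup F'.
\end{equation}
Indeed, for such a product we have $g \in E$. Also $h \equiv gh \pmod M$, so $h \in T \setminus F = X^{(j)}$. Since $g$ is coprime to $k^jh$, \eqref{eq:ddagger} gives $gh \in X^{(j)}$, a contradiction.

By Lemma \ref{lem:omega}, some word occurs in the expansion of no element of $F \cup F'$. Lemma \ref{lem:factor-thick} and the claim now show that $F$ is thin. The same argument with $X = E$ and $j = 0$ shows that $F'$ is thin. Finally, $F$ contains no multiple of $k$. If it were infinite, Lemma \ref{lem:factor-thin} with $H = F \cup F'$ would give a product in $F$ satisfying \eqref{eq:forbidden}. So $F$ is finite and $X^{(j)}$ is eventually periodic.
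\end{proof}

\section{Decidability}\label{sec:decide}

We prove the two parts of Theorem \ref{thm:C} in turn. Automatic sets are given by their automata.

\begin{proposition}
It is decidable whether an automatic set $E \subset \NN$ is a semigroup containing infinitely many pairwise coprime integers.
\end{proposition}
\begin{proof}
Compute the finitely many layers of $E$ and the eventually periodic order in which they occur. By a theorem of Honkala \cite{Hon}, it is decidable whether an automatic set is eventually periodic. If some layer is not, then the answer is negative by Theorem \ref{thm:A}.

Otherwise, by search, we find a multiple $P$ of $k$ such that each layer is a union of classes of the relation
\[
 n \sim n' \iff n = n', \text{ or } n,n' \geq P \text{ and } n \equiv n' \pmod P.
\]
The quotient $\NN/{\sim}$ is a finite multiplicative monoid. The set $E$ contains infinitely many pairwise coprime integers if and only if it contains some $n \in [P,2P)$ coprime to $P$.

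Write $k = \prod_p p^{\kappa_p}$ and $n = n_0\prod_{p \mid k} p^{\gamma_p}$, with $n_0$ coprime to $k$. Then $\nu(n) = \min_{p \mid k} \lfloor \gamma_p/\kappa_p \rfloor$. Once the class of $n_0$ is fixed, the class of $n/k^{\nu(n)}$ is eventually periodic in each of the exponents $\gamma_p - \kappa_p\nu(n)$. So for each class of $n_0$ we can compute a Presburger formula in the $\gamma_p$ which expresses that $n \in E$. Multiplication multiplies the classes of the $n_0$ and adds the exponents. Thus closure of $E$ under multiplication is a sentence of Presburger arithmetic, which is decidable.
\end{proof}

\begin{proposition}
It is undecidable whether an automatic set is a semigroup.
\end{proposition}
\begin{proof}
For words $y,z$ of equal length, let $y \times z$ be the word of pairs of corresponding letters. Endrullis, Shallit and Smith \cite[Section 3]{ESS} proved that the following problem is undecidable: given $g$ and a finite automaton over $\{0,\dots,g\}^2$, does it accept a word $x0^n \times 0^nx$ with $x \in \{1,\dots,g\}^*$ and $n \geq 0$? The case of empty $x$ can be checked directly, so the problem remains undecidable when $x$ must be nonempty.

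Put $G = 6(g+1)$, and let $K \geq G^2$ be a power of $k$. Writing $[x]_K$ for the value of $x$ in base $K$, define
\[
 A = \{ GK^n+1 : n \geq 0\}, \qquad B = \{ 6[x]_K+1 : x \in \{1,\dots,g\}^*,\ x \text{ nonempty}\}.
\]
Decode a digit $Gy+z$, where $0 \leq y,z < G$, as the pair $(\lfloor y/6 \rfloor, \lfloor z/6 \rfloor)$. Let $C$ consist of the positive integers congruent to $1$ modulo $6$ whose digits in base $K$ are all below $G^2$ and decode to an accepted word. The sets $A,B,C \subset 1+6\NN_0$ are effectively $K$-automatic, and hence effectively $k$-automatic.

The digits of $6[x]_K+1$ are below $G$, so no carries occur in the product $(GK^n+1)(6[x]_K+1)$, and this product decodes to $x0^n \times 0^nx$. The given instance is therefore positive if and only if $AB \cap C \neq \emptyset$. Now put
\[
 E = 2A \cup 3B \cup \big( (4\NN \cup 6\NN \cup 9\NN) \setminus 6C \big).
\]
Each element of $E$ is divisible by $2$ or $3$. So a product of two elements lies in $4\NN \cup 6\NN \cup 9\NN$, and it lies outside $E$ exactly when it lies in $6C$. In that case it is divisible by neither $4$ nor $9$, which forces one factor to be in $2A$ and the other in $3B$. Hence $E$ is a semigroup if and only if $AB \cap C = \emptyset$.
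\end{proof}

\end{document}
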